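\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\nset}{\mathbb{N}}
\newcommand{\Xset}{\mathsf{X}}
\newcommand{\Cset}{\mathcal{C}}
\newcommand{\Dset}{\mathcal{D}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\tv}{\mathrm{TV}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[Return times under a state-dependent drift]{A direct proof of the
Connor--Fort criterion for moments of return times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connor and Fort showed that a geometric drift inequality for a Markov chain,
observed after a state-dependent number of steps, controls moments of the
return time to a set. We deduce both cases of their theorem from one inequality
between real numbers and one induction, which uses only the Markov property at
a fixed time. Their convexity assumption turns out to be unnecessary. We also
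shorten the proof of their sufficient condition for such a drift to exist.
\end{abstract}

\maketitle

\section{Introduction and notation}
\label{sec:intro}

Consider a Markov chain $\{\Phi_k, k\geq 0\}$ with transition kernel $P$ on a
measurable space $\Xset$. This note is about the drift condition
\begin{equation}
  \label{eq:drift}
  P^{n(x)}W(x) \leq \beta W(x) + b\un_\Cset(x), \qquad x\in\Xset,
\end{equation}
where the functions $W:\Xset\to[1,\infty)$ and $n:\Xset\to\{1,2,\dots\}$ and
the set $\Cset$ are measurable, $\beta\in(0,1)$ and $0\leq b<\infty$. Criteria
in which the number of steps depends on the state were developed for general
chains by Meyn and Tweedie~\cite{MT94}. They are used in the study of fluid
limits~\cite{FMMP} and of perfect simulation~\cite{CK}, and have versions in
which $n(x)$ is replaced by a stopping time~\cite{ZYL}. Connor and
Fort~\cite[Theorem~3.2]{CF} proved that \eqref{eq:drift} bounds a moment of the
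return time to $\Cset$, whose order is set by the growth of $n$ relative to
$W$. Our aim is to give a simpler proof of this theorem.

The theorem has two cases, and the proof in \cite{CF}, which is the only one we
know at this generality, treats them separately. For sublinear rates it applies
the Comparison Theorem of \cite{MT} to the subsampled chain. For faster rates it
follows \cite{DFMS} in building a sequence of concave transforms of $W$.
Jensen's inequality and an estimate of a remainder show that these satisfy
nested drift conditions. A state-dependent extension
\cite[Proposition~3.1]{CF} of the criterion of Tuominen and Tweedie~\cite{TT},
proved by cutting the path at the successive sampling times, then gives the
result.

We work with the hitting time itself. In both cases the rate function, shifted
by $n(x)$, lies below an affine function of the unshifted rate. Since affine
functions commute with expectations, the required bound reproduces itself after
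$n(x)$ steps. The subsampled chain, the Comparison Theorem, the nested drift
conditions and the remainder estimate are then no longer needed, and the proof
relies on no result from the theory of Markov chains.

The ingredients have precedents. Induction on a truncated hitting time is the
usual way to compare a hitting-time functional with a supersolution. For fast
rates our affine bound is a tangent line to the concave transform of
\cite[Proposition~2.1]{DFMS} and \cite{CF}; the same concavity appears in
Pratt's comparison of utility functions~\cite{Pratt}. What we change is the
quantity to which the bound is applied. We use the time remaining until $\Cset$
is hit, where \cite{DFMS,CF} use the Lyapunov function, and so there is no need
to keep track of the time already elapsed.

Our notation is that of \cite{CF,MT}, with $\nset=\{0,1,\dots\}$. We put
\[
\tau_\Cset := \inf\{k\geq 1,\ \Phi_k\in\Cset\}, \qquad
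\sigma_\Cset := \inf\{k\geq 0,\ \Phi_k\in\Cset\},
\]
and write $\theta$ for the shift operator. A non-decreasing function is given
its limiting value at $\infty$. For a signed measure $\mu$, the norm
$\|\mu\|_f$ equals $|\mu|(f)$, and $\|\mu\|_\tv:=\|\mu\|_1$. The set $\Cset$ is
\emph{small} if $P^m(x,\cdot)\geq\varepsilon\nu$ for all $x\in\Cset$, for some
$m\geq1$, $\varepsilon\in(0,1]$ and probability measure $\nu$. Results of
\cite{CF} are numbered as in its arXiv version.

Section~\ref{sec:moments} states the theorem and the criterion behind it.
Section~\ref{sec:converse}, on which Section~\ref{sec:moments} does not depend,
turns to the other direction studied in \cite{CF}, namely how to obtain
\eqref{eq:drift}. The proofs are collected in Section~\ref{sec:proofs}.

\section{Moments of return times under subsampling}
\label{sec:moments}

Nothing is assumed in this section about irreducibility. The set $\Cset$ need
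not be small, and $W$ need not be bounded on it.

\subsection{An affine criterion}

\begin{prop}
\label{prop:affine}
Assume \eqref{eq:drift}, and let $\rho:\nset\to[0,\infty)$ be non-decreasing
with $\rho(0)\leq W$. Suppose that for each $x\in\Xset$ there are numbers
$A(x),\lambda(x)\geq0$, with $A(x)\leq W(x)$ if $x\notin\Cset$, such that
\begin{equation}
  \label{eq:affine}
  \rho(n(x)+s) \leq A(x) + \lambda(x)\{\rho(s)-\beta W(x)\}
  \qquad\text{for all } s\in\nset.
\end{equation}
Then $\PE_x[\rho(\tau_\Cset)]\leq A(x)+b\lambda(x)\un_\Cset(x)$ for all
$x\in\Xset$.
\end{prop}

Condition \eqref{eq:affine} does not involve the kernel $P$, and is checked one
state at a time.

\subsection{The Connor--Fort theorem}

\begin{theo}
\label{theo:main}
Assume \eqref{eq:drift}. Let $R:(0,\infty)\to(0,\infty)$ be strictly
increasing, and suppose that either
\begin{enumerate}[(i)]
\item $t\mapsto R(t)/t$ is non-increasing and $R\circ n\leq W$; or
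\item $R$ is continuously differentiable, $R'$ is positive and log-concave, and
  $R^{-1}(W)-R^{-1}(\beta W)\geq n$.
\end{enumerate}
Then there is a constant $K<\infty$ such that
$\PE_x[R(\tau_\Cset)]\leq K\,W(x)$ for all $x\in\Xset$.
\end{theo}

This contains \cite[Theorem~3.2]{CF}. There the bound is written as
$K\{W+b\un_\Cset\}$, and in case (ii) $R$ is also required to be convex, which
for a strictly increasing $R$ forces $R'>0$. Our proof gives the bound
$\{W+b\un_\Cset\}/(1-\beta)$ in case (i), and the bound $W$ outside $\Cset$ in
case (ii).

\subsection{Examples}

For the usual rates, \eqref{eq:affine} holds with $A=W$ and a constant
$\lambda$.

{\em Geometric rates.} If $n=1$ and $\rho(s)=\beta^{-s}$, then
\eqref{eq:affine} is an identity with $\lambda=\beta^{-1}$. This gives the
classical bound
$\PE_x[\beta^{-\tau_\Cset}]\leq W(x)+b\beta^{-1}\un_\Cset(x)$.

{\em Polynomial rates.} Let $p\geq1$ and $n\leq(1-\beta^{1/p})W^{1/p}$. Put
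$\gamma=\beta^{1/p}$. Convexity of $t\mapsto t^p$ gives
\[
(n+s)^p \leq (1-\gamma)^{1-p}n^p+\gamma^{1-p}s^p
\leq W+\gamma^{1-p}(s^p-\beta W).
\]
Hence $\PE_x[\tau_\Cset^p]\leq W(x)+b\beta^{1/p-1}\un_\Cset(x)$.

\section{Establishing the subsampled drift}
\label{sec:converse}

Let $V:\Xset\to[1,\infty)$ be measurable, let $r$ be a positive sequence
increasing to infinity, and suppose that for some constants $K$ and $b'$
\begin{equation}
  \label{eq:decay}
  P^kW \leq K\,V/r(k)+b', \qquad k\in\nset.
\end{equation}
Let $0<\beta<\beta'<1$ and choose $n(x)$ with
$r(n(x))\geq KV(x)/(\beta W(x))$. Then
\[
P^{n(x)}W(x)\leq\beta W(x)+b'\leq\beta'W(x)+b'\un_\Dset(x),
\qquad \Dset:=\{W\leq b'/(\beta'-\beta)\}.
\]
Theorem~2.1 of \cite{CF} reaches this conclusion from the assumptions
\[
r(k)\,\|P^k(x,\cdot)-P^k(x',\cdot)\|_W\leq K\{V(x)+V(x')\},
\qquad \sup_k P^kW(x_0)<\infty,
\]
which give \eqref{eq:decay} on taking $x'=x_0$. That argument is theirs and
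leaves nothing to shorten. The work lies in checking the two assumptions. This
is done in \cite[Proposition~2.2]{CF}, by the longest proof of that paper, and
the following statement contains that proposition.

\begin{prop}
\label{prop:converse}
Let $P$ be phi-irreducible and aperiodic, and let $\Cset$ be small. Suppose that
the measurable functions $V,W:\Xset\to[1,\infty)$ satisfy
\begin{equation}
  \label{eq:double}
  PV\leq V-W+b\un_\Cset, \qquad PW\leq W+b\un_\Cset .
\end{equation}
Then there is a constant $K<\infty$ such that, for all $k\in\nset$ and
$x,x'\in\Xset$,
\begin{enumerate}[(i)]
\item $P^kW(x)\leq K\{1+V(x)/(k+1)\}$;
\item $(k+1)\,\|P^k(x,\cdot)-P^k(x',\cdot)\|_W\leq K\{V(x)+V(x')\}$.
\end{enumerate}
\end{prop}

The proof in \cite{CF} constructs a split chain, estimates its successive
excursions from $\Cset$, and appeals to renewal theory. We subtract the
minorising measure from the kernel instead. This device goes back to
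Nummelin~\cite{Nummelin}, and Herv\'e and Ledoux~\cite{HL} have used it with
drift conditions to avoid splitting. Part (i) is already of the form
\eqref{eq:decay}, so the subsampled drift can be had without part (ii) and
without any renewal theory. For (ii) we use Wiener's lemma, as Erd\H{o}s, Feller
and Pollard~\cite{EFP} did for the renewal theorem.

\section{Appendix: Proofs}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:affine}}

Set $u_m(x):=\PE_x[\rho(\sigma_\Cset\wedge m)]$. We show by induction that
$u_m\leq W$, starting from $u_0=\rho(0)\leq W$. Suppose that $u_m\leq W$, fix
$x$ and write $n=n(x)$. Since $n\geq1$,
\[
\tau_\Cset\wedge(m+1)\leq n+S, \qquad\text{where }
S:=(\sigma_\Cset\wedge m)\circ\theta^n .
\]
By the Markov property, $\PE_x[\rho(S)]=P^nu_m(x)\leq P^nW(x)$. Putting $s=S$
in \eqref{eq:affine}, taking expectations and using \eqref{eq:drift}, we get
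\begin{equation}
  \label{eq:step}
  \PE_x[\rho(\tau_\Cset\wedge(m+1))]\leq A(x)+b\lambda(x)\un_\Cset(x).
\end{equation}
If $x\notin\Cset$, then $\sigma_\Cset=\tau_\Cset$, and \eqref{eq:step} gives
$u_{m+1}(x)\leq W(x)$. If $x\in\Cset$, then $u_{m+1}(x)=\rho(0)\leq W(x)$. The
induction is complete. Thus \eqref{eq:step} holds for every $m$, and we let
$m\to\infty$. \qed

\subsection{Proof of Theorem~\ref{theo:main}}

Put $R(0):=R(0+)$. We fix $x$, drop it from the notation, and check
\eqref{eq:affine}.

{\em Case (i).} Take $\rho(0)=0$ and $\rho(s)=(1-\beta)R(s)$ for $s\geq1$. As
$R(t)/t$ is non-increasing, $\rho$ is subadditive, so
\[
\rho(n+s)\leq(1-\beta)W+\rho(s)=W+\{\rho(s)-\beta W\}.
\]
This is \eqref{eq:affine} with $A=W$ and $\lambda=1$.

{\em Case (ii).} Take $\rho=R$; we have $R(0)\leq W$ because $W$ is a value of
$R$. For $a>0$ put $\lambda:=R'(n+a)/R'(a)$. By log-concavity,
$R'(n+s)/R'(s)$ is non-increasing in $s$. The derivative of
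$s\mapsto R(n+s)-\lambda R(s)$ is therefore non-negative before $a$ and
non-positive after $a$, whence
\begin{equation}
  \label{eq:tangent}
  R(n+s)\leq R(n+a)+\lambda\{R(s)-R(a)\}, \qquad s\geq0.
\end{equation}
So \eqref{eq:affine} holds with $A=R(n+a)$ whenever $R(a)\geq\beta W$. For
$x\notin\Cset$ take $a=R^{-1}(\beta W)$. The last condition in (ii) then says
exactly that $A\leq W$.

For $x\in\Cset$ we must also bound $\lambda$, and we take
$a=\max\{1,R^{-1}(\beta W)\}$. Setting $s=0$ in \eqref{eq:tangent} gives
$\lambda\leq A/\{R(1)-R(0)\}$. If $\beta W\geq R(1)$, then $A\leq W$ as before.
Otherwise $R(n)\leq W<R(1)/\beta$, so $A=R(n+1)$ is at most
\[
K_0:=\sup\{R(t+1):\ R(t)\leq R(1)/\beta\},
\]
which is finite whether $R$ is bounded or not. Since $W\geq1$,
Proposition~\ref{prop:affine} gives the theorem with
$K=\max(1,K_0)\,[1+b/\{R(1)-R(0)\}]$. \qed

\subsection{Proof of Proposition~\ref{prop:converse}}

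Constants $K$ may differ from line to line, but never depend on $k$, $x$ or
$x'$. We quote two classical facts.
\begin{enumerate}[\bfseries F1]
\item If $P$ is phi-irreducible and aperiodic and $\Cset$ can be reached from
  every state, then for each $x$ we have $P^k(x,\Cset)>0$ for all large $k$
  (see \cite[Chapter~9]{DMPS}).
\item (Wiener's lemma.) If a power series $q$ has absolutely summable
  coefficients and no zero in the closed unit disc, then $1/q$ has absolutely
  summable coefficients (see \cite[Chapter~18]{Rudin}).
\end{enumerate}

{\bf Step 1: The residual kernel.}
If $\Cset$ could not be reached from $x$, then \eqref{eq:double} would give
$P^kV(x)\leq V(x)-k$ for all $k$, which is absurd. So F1 applies, and
$\nu P^j(\Cset)>0$ for all $j\geq j_0$, say. Replacing $(m,\nu)$ by
$(m+j_0,\nu P^{j_0})$, we may assume this for all $j\geq0$. Put
\[
\bar P:=P^m, \qquad
Q(x,\cdot):=\bar P(x,\cdot)-\varepsilon\un_\Cset(x)\nu\ \geq 0, \qquad
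e:=b\sum_{j<m}P^j\un_\Cset .
\]
Iterating \eqref{eq:double} gives $\bar PV\leq V-W+e$ and $\bar PW\leq W+e$. In
particular $\nu(V)<\infty$.

We absorb $e$ into a bounded function. For $j<m$,
\[
\bar P^2\un_\Cset=P^jP^{2m-j}\un_\Cset\geq
\varepsilon\,\nu P^{m-j}(\Cset)\,P^j\un_\Cset ,
\]
so $e\leq c\bar P^2\un_\Cset$ for some $c>0$. The function
$h:=2-\un_\Cset-\bar P\un_\Cset\geq0$ satisfies
$Qh\leq\bar Ph=h+\un_\Cset-\bar P^2\un_\Cset$, and
$Q1=1-\varepsilon\un_\Cset$. Hence $g:=c(h+\varepsilon^{-1})$ satisfies
$Qg\leq g-e$, and
\[
Q(V+g)\leq V+g-W, \qquad Q(W+g)\leq W+g .
\]
Let $\gamma:=1+\sup g$. The first inequality telescopes to
$\sum_kQ^kW\leq\gamma V$. The second gives
$Q^kW\leq Q^j(W+g)\leq\gamma Q^jW$ for $j\leq k$. Thus
\begin{equation}
  \label{eq:Q}
  \sum_{k\geq0}Q^kW\leq\gamma V, \qquad (k+1)\,Q^kW\leq\gamma^2V .
\end{equation}

{\bf Step 2: Part (i) for $\bar P$.}
For a finite signed measure $\mu$, the identity
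$\bar P^k-Q^k=\sum_{j<k}\bar P^j(\bar P-Q)Q^{k-1-j}$ reads
\begin{equation}
  \label{eq:last}
  \mu\bar P^k=\mu Q^k+\sum_{j<k}d_j\,\nu Q^{k-1-j}, \qquad
  d_j:=\varepsilon\,\mu\bar P^j(\Cset).
\end{equation}
When $\mu=\delta_x$ we have $0\leq d_j\leq1$, and \eqref{eq:Q} gives
$\bar P^kW(x)\leq\gamma^2V(x)/(k+1)+\gamma\nu(V)$.

{\bf Step 3: Part (ii) for $\bar P$.}
Let $\mu:=\delta_x-\delta_{x'}$, $L:=V(x)+V(x')$ and $q_j:=\nu Q^j1$. Write
$d(z)$ and $q(z)$ for the generating functions of $(d_j)$ and $(q_j)$. The
measure $\mu\bar P^k$ has total mass zero, so \eqref{eq:last} gives
\[
d(z)\,q(z)=-\sum_{k\geq0}(\mu Q^{k+1}1)\,z^k, \qquad |z|<1.
\]
By \eqref{eq:Q}, the coefficients on the right have $\ell^1$ norm at most
$\gamma L$. The sequence $(q_j)$ is summable and non-increasing, and
$q_0-q_1=\varepsilon\nu(\Cset)>0$. Therefore
\[
(1-z)\,q(z)=\sum_{j\geq1}(q_{j-1}-q_j)(1-z^j)
\]
has positive real part for $|z|\leq1$, $z\neq1$. Also $q(1)\geq1$, so F2
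applies and $\sum_j|d_j|\leq KL$.

Summing \eqref{eq:last} over $k$ now gives
$\sum_k\|\mu\bar P^k\|_\tv\leq KL$. The terms of this series are non-increasing
and dominate $|d_k|$, so $(k+1)|d_k|\leq KL$. By \eqref{eq:Q}, the sequence
$w_i:=\nu Q^iW$ is summable and $(i+1)w_i$ is bounded. A last use of
\eqref{eq:last} yields
\[
(k+1)\,\|\mu\bar P^k\|_W\leq\gamma^2L+
\sum_{j<k}\{(j+1)+(k-j)\}\,|d_j|\,w_{k-1-j}\leq KL .
\]

{\bf Step 4: Back to $P$.}
For $0\leq j<m$ we have $P^jW\leq(1+mb)W$ and $km+j+1\leq m(k+1)$. The bounds
of Steps 2 and 3 at time $km$ therefore give (i) and (ii) at time $km+j$. \qed

\end{document}
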